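# Optimal separation of the first-, second- and third-order contributions in Kerr magnetometry of magnetization reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separation of magneto-optic Kerr contributions of different order is investigated theoretically for layered samples with an $N$-fold axis and in-plane magnetization. A procedure is presented that combines sample rotation with an exchange of polarizer and analyzer. From $L=\mathrm{lcm}(2,N)$ reversal curves it sorts the harmonics of the signal in the magnetization angle exactly, modulo $L$. It applies to any layer thickness and to exchange biased and multidomain films. For (111) films six curves separate the first, second and third order. Four curves give a magnetization component from which the second, third and fourth order cancel exactly. All material-independent linear procedures at oblique incidence are then classified. It follows that four is the minimum, that the fifth order cannot be removed, and that in (001) films the first and third order cannot be separated without calibration. A calibrated procedure is given for that case.

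## I. Introduction

The change of polarization on reflection from a magnet, reported by Kerr in 1877 [1], is now a standard probe of magnetization reversal in thin films. Its usual interpretation requires a signal proportional to the magnetization. Second-order contributions violate this requirement and distort hysteresis loops [2,3].

Several remedies are in use [4]. The ROTMOKE [5] and eight-directional [6] methods turn a saturated magnetization, so they do not apply to a state reached during reversal. Loop symmetrization [7] assumes that opposite field histories produce opposite states, which fails under exchange bias. Mewes *et al.* [8] removed this assumption by turning the sample through 180° and reversing the field. Their method requires a twofold optical axis and treats the first two orders.

Third-order effects [9] have since been found to be large in Ni(111) [10,11] and Co(111) [12]. In Co grown on CoO the peak-to-peak third-order signal reaches about 30% of the linear signal, and loop symmetrization cannot remove it [12]. References [10–12] identify it in saturation from its angular dependence. To our knowledge no existing method separates all three orders along the reversal curve of such a film.

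In this article we give such a method and prove that it is optimal. It builds on Ref. [8] and on optical reciprocity [13]. Reciprocity already underlies Sagnac magnetometry [14], and reversal of the optical path has been used to distinguish polar from longitudinal signals [15]. The analysis by magnetization direction follows the idea of Refs. [5,6]. In contrast to those methods, the required rotations of the magnetization are reproduced optically while the magnetic state is left unchanged. The main new results are the six- and four-curve procedures and the classification of all procedures. No measurements or simulations are reported.

## II. Model of the experiment

The sample is a finite stack of passive layers, with $\mu=1$ and $\varepsilon_{zz}\neq0$, on an optically isotropic substrate. All angles refer to the frame of the sample, whose outward normal is $\hat z$. The magnetization direction is $\mathbf m=(\cos\psi,\sin\psi,0)$. The permittivity depends smoothly on $\psi$ and obeys the Onsager relation and the crystal symmetry:

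$$
\varepsilon(z,\psi+\pi)=\varepsilon(z,\psi)^T,\qquad
\varepsilon(z,\psi+2\pi/N)=C\,\varepsilon(z,\psi)\,C^T. \tag{2.1}
$$

Here $C$ is the rotation by $2\pi/N$ about $\hat z$. We call such samples *admissible*. The values $N=2,3,4$ describe cubic (011), (111) and (001) films, and $N=1$ imposes no symmetry.

A *geometry* $\gamma=(\theta,\beta)$ consists of an angle of incidence $0<\theta<90^\circ$ and an azimuth $\beta$. With $\hat q=(\cos\beta,\sin\beta,0)$, the incident ($-$) and reflected ($+$) beams have directions and polarization vectors

$$
n_\pm=\hat q\sin\theta\pm\hat z\cos\theta,\qquad
\hat s=\hat z\times\hat q,\qquad
p_\pm=\hat q\cos\theta\mp\hat z\sin\theta .
$$

Let $B_\pm$ be the $3\times2$ matrices with columns $\hat s,p_\pm$, and let $R$ be the $2\times2$ reflection matrix in these bases. Replacing $\beta$ by $\beta+\pi$ turns $B_\pm$ into $-B_\mp$.

Reciprocity states that the matrix $R'$ of the medium $\varepsilon^T$ at azimuth $\beta+\pi$ equals $R^T$. Indeed, for fields of the two problems with incident amplitudes $e$ and $f$, Maxwell's equations make $\hat z\cdot(E\times H'-E'\times H)$ independent of $z$. This quantity vanishes in the substrate and is proportional to $f^TRe-e^TR'f$ above the sample. With Eq. (2.1) we obtain

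$$
R(\beta+2\pi/N,\psi+2\pi/N)=R(\beta,\psi),\qquad
R(\beta+\pi,\psi+\pi)=R(\beta,\psi)^T. \tag{2.2}
$$

For even $N$ these relations imply $R=R^T$.

A *signal* is a real linear combination of intensities at fixed incident power,

$$
W[R]=\sum_\nu w_\nu\,|f_\nu^TRe_\nu|^2 ,
$$

where $e_\nu$ and $f_\nu$ describe polarizer and analyzer. This covers every linear function of the Mueller matrix, or equivalently of $R\otimes\bar R$. Examples are the real and imaginary parts of $r_{ps}\bar r_{ss}$, which measure Kerr rotation and ellipticity.

Interchanging $e_\nu$ and $f_\nu$ gives the *exchanged signal* $\tilde W[R]=W[R^T]$. For linear polarizers one simply swaps the two angle settings. This differs from changing to the usual $p$-polarized Kerr angle.

Domains are assumed to be wide compared with the wavelength, so that their intensities add. Brackets denote the area average, and $c_l=\langle e^{il\psi}\rangle$. Thus $c_1$ is the mean magnetization vector in units of its saturation value. The field is turned together with the sample, and the domain distribution at each point of the field cycle is assumed to be reproducible, as in Ref. [8]. No relation between the states at opposite fields is assumed.

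## III. Results and discussion

At a fixed geometry, expand the single-domain signal as

$$
s(\psi)=W[R(\beta,\psi)]=\sum_l s_l\,e^{il\psi}. \tag{3.1}
$$

A term of degree $n$ in $\mathbf m$ contains only harmonics with $|l|\le n$ and $l\equiv n \pmod 2$. Hence $s_l$ is at least of order $|l|$. Since $\mathbf m|\mathbf m|^2=\mathbf m$, the degree itself is ambiguous, and by the contribution of order $l$ we mean the harmonics $\pm l$.

The difficulty with (111) films is already visible in the thin-film approximation. With angles measured from a mirror plane, Eq. (18) of Ref. [11] has the form

$$
\Phi=a\cos(\psi-\beta)+b\sin2(\psi-\beta)+b'\sin(2\psi+\beta)+h\cos3\psi . \tag{3.2}
$$

Replacing $\beta$ by $\beta+180^\circ$ reverses the terms $a$ and $b'$. The method of Ref. [8] therefore assigns the second-order term $b'$ to the linear signal, and the third-order term $h$ to the quadratic signal. Loop symmetrization leaves $h$ in the linear signal. The following results do not use the approximation (3.2).

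### Separation procedure

Let $L=\mathrm{lcm}(2,N)$ and $\varphi_j=2\pi j/L$ for $j=0,\dots,L-1$. Record a reversal curve $S_j$ at each azimuth $\beta+\varphi_j$. Use the exchanged signal when $N$ and $j$ are both odd, and the direct signal otherwise. Correspondingly, write $R^{[j]}=R^T$ in the first case and $R^{[j]}=R$ in the second.

**Theorem 1.** *For every admissible sample and every domain distribution,*

$$
\hat S_k:=\frac1L\sum_{j=0}^{L-1}e^{ik\varphi_j}S_j=\sum_{l\equiv k\ (\mathrm{mod}\ L)}s_l\,c_l . \tag{3.3}
$$

*Proof.* We claim that

$$
R(\beta+\varphi_j,\psi)^{[j]}=R(\beta,\psi-\varphi_j). \tag{3.4}
$$

If $N$ or $j$ is even, $\varphi_j$ is a multiple of $2\pi/N$, and the first relation (2.2) applies. If both are odd, $\varphi_j+\pi$ is such a multiple, and

$$
R(\beta+\varphi_j,\psi)^T=R(\beta+\varphi_j+\pi,\psi+\pi)=R(\beta,\psi-\varphi_j).
$$

Thus $S_j=\langle s(\psi-\varphi_j)\rangle=\sum_l s_lc_le^{-il\varphi_j}$, and summation over $j$ gives Eq. (3.3). ∎

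For $N=2$ this is the method of Ref. [8]. For $N=1$ it shows that exchanging the optics in the second measurement separates odd from even orders in any sample, which is a direct consequence of reciprocity.

For (111) films $L=6$, and

$$
\begin{aligned}
\hat S_1&=s_1c_1+s_{-5}c_{-5}+s_7c_7+\dots,\\
\hat S_2&=s_2c_2+s_{-4}c_{-4}+s_8c_8+\dots,\\
\hat S_3&=2\,\mathrm{Re}\,(s_3c_3+s_9c_9+\dots).
\end{aligned} \tag{3.5}
$$

The first three orders are completely separated from one another, and no optical constant enters the weights. After one calibration of $s_1$ in saturation, $\hat S_1/s_1$ gives both components of the mean magnetization, with an error of fifth order.

A single component needs only four curves. In $S_0+S_1-S_3-S_4$ the harmonic $l$ is multiplied by

$$
(1+e^{-il\pi/3})(1-e^{-il\pi}).
$$

This factor vanishes unless $l\equiv\pm1\pmod 6$, in which case its modulus is $2\sqrt3$. Put $\alpha=\beta+30^\circ$ and let $\tilde S$ denote a curve taken with exchanged optics. Then

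$$
\begin{aligned}
S_{\rm lin}&:=\frac{S(\alpha-30^\circ)+\tilde S(\alpha+30^\circ)-\tilde S(\alpha+150^\circ)-S(\alpha+210^\circ)}{2\sqrt3}\\
&=2\,\mathrm{Re}\,(s_1c_1e^{-i\pi/6})+\Delta,
\qquad |\Delta|\le2\!\!\sum_{l=5,7,11,\dots}\!\!|s_l| .
\end{aligned} \tag{3.6}
$$

The bound on $\Delta$ holds for every domain state and can be determined in saturation.

As a check, consider Eq. (3.2). Exchanging the optics reverses $b'$ and $h$, and Eq. (3.6) gives $S_{\rm lin}=a\langle\cos(\psi-\alpha)\rangle$. With the field along $\alpha$, this is the undistorted longitudinal loop from which the exchange bias field and the coercivity are obtained.

The cancellations also hold in twinned films, because they hold for each twin. They persist for twisted in-plane magnetization profiles, including the sublattices of an antiferromagnet, if $\psi$ denotes a rigid rotation of all moments. In these cases, however, the first harmonic need not be proportional to the mean magnetization.

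### Classification of all procedures

We now ask whether other angles, polarizations or weights could do better. A general *procedure* assigns signals $W_\gamma$ to finitely many geometries at one wavelength. The $W_\gamma$ may depend on $N$ but not otherwise on the sample. The output for a single domain is

$$
U(\psi)=\sum_\gamma W_\gamma[R(\gamma,\psi)].
$$

Group the geometries into orbits $\{(\theta,\beta+\varphi_j)\}_j$, assigning the zero signal to unused members. On each orbit define

$$
V_j[R]=W_{(\theta,\beta+\varphi_j)}[R^{[j]}],\qquad
\hat V_l=\sum_j e^{-il\varphi_j}V_j .
$$

For even $N$, signals are regarded as functions of symmetric matrices only.

**Theorem 2.** *The output of a procedure is free of the harmonic $l$ for all admissible samples if and only if $\hat V_l=0$ on every orbit.*

Before giving the proof we note three consequences.

(a) *The resolution of Theorem 1 cannot be improved.* The quantity $\hat V_l$ has period $L$ in $l$, and $\hat V_{-l}$ is its complex conjugate. A procedure that removes the harmonic $l$ therefore removes all harmonics congruent to $\pm l$ modulo $L$. For (111) films, removing the fifth order also removes the first. For (001) and (011) films, removing the third order also removes the first.

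(b) *Four geometries are necessary for (111) films*, even if the full Mueller matrix is measured in each. If the second and third orders cancel, then $\hat V_2=\hat V_3=\hat V_4=0$. Fourier inversion gives

$$
V_j=V+V'\cos\varphi_j+V''\sin\varphi_j
$$

with real signals $V,V',V''$. If the first order survives, then $(V'[R],V''[R])\ne(0,0)$ for some orbit and some $R$. The condition $V_j[R]=0$ then places $(\cos\varphi_j,\sin\varphi_j)$ on a fixed straight line. This line contains at most two of the six points, so at least four $V_j$ are nonzero. Equation (3.6) attains the bound.

(c) *The optics must in general be exchanged.* For odd $N$, the difference of the same signal at $\beta$ and $\beta+180^\circ$ has $\hat V_2=W-\tilde W$. It is free of second order for all samples only if $W=\tilde W$, which is false for the Kerr rotation.

The proof requires that Mueller matrices at different geometries obey no hidden linear relations. For odd $N$, let $\mathcal M$ be the space of all complex $2\times2$ matrices. For even $N$, let it be the space of symmetric ones. Call a tensor *allowed* if $N$ is odd, or if $N$ is even and

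$$
\varepsilon^T=C_\pi\,\varepsilon\,C_\pi,\qquad C_\pi=\mathrm{diag}(-1,-1,1). \tag{3.7}
$$

**Lemma.** *Fix finitely many distinct geometries. Let $R_0$ be the reflection matrix of a free-standing stack of vacuum gaps and absorbing layers with allowed permittivities. As the stack varies, the tuples $\big(R_0(\gamma)\otimes\bar R_0(\gamma)\big)_\gamma$ span $\bigoplus_\gamma\mathcal M\otimes\bar{\mathcal M}$.*

*Proof of Theorem 2.* By Eq. (3.4), the $l$-th Fourier coefficient of $U$ is

$$
U_l=\sum_{\rm orbits}\frac1{2\pi}\int_0^{2\pi}\hat V_l[R(\theta,\beta,\psi)]\,e^{-il\psi}\,d\psi . \tag{3.8}
$$

This proves sufficiency.

For necessity, take a stack $\varepsilon_0(z)$ as in the Lemma. Set $\varepsilon(z,\psi)=\varepsilon_0(z)$ in a window $|\psi-\psi_0|<w<\pi/L$. Extend this by Eq. (2.1) to the windows centered at $\psi_0+\varphi_j$, and set $\varepsilon=1$ elsewhere. For even $N$ the extension is consistent because of Eq. (3.7).

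The Fejér means of this step function in $\psi$ are convex averages of its translates. They are therefore passive, obey Eq. (2.1), have $\varepsilon_{zz}\ne0$, and are polynomials in $\mathbf m$. They are admissible samples and converge to the step function almost everywhere. Since $R$ is bounded and continuous in $\varepsilon$, the condition $U_l=0$ passes to the limit.

In the limit $R=0$ outside the windows, and Eqs. (3.4) and (3.8) give

$$
0=e^{-il\psi_0}\,\frac{\sin lw}{\pi l}\sum_{\rm orbits}\sum_j e^{-il\varphi_j}\,\hat V_l\big[R_0(\theta,\beta-\varphi_j)^{[j]}\big]. \tag{3.9}
$$

For $l=0$ the prefactor is $w/\pi$. For small $w$ it is nonzero in every case. The geometries in the sum are distinct and $\varepsilon_0$ is arbitrary, so the Lemma gives $\hat V_l=0$ on every orbit. ∎

*Proof of the Lemma.* Let $\mathcal V$ be the complex span of the tuples. It is finite dimensional and hence closed.

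Above a given stack with reflection matrix $R$, place a layer of permittivity $1+t\chi$ between the heights $z_0$ and $z_0+d$. Here $\chi$ is allowed and absorbing, and $t\ge0$. Let $k_0$ be the vacuum wave number and $\kappa=k_0\cos\theta$. To first order in $t$, the layer is polarized by the unperturbed field and radiates both upward and toward the stack. This gives

$$
\frac{\partial R}{\partial t}\Big|_{t=0}=\frac{ik_0}{2\cos\theta}\int_{z_0}^{z_0+d}\big(B_+^Te^{-i\kappa z}+RB_-^Te^{i\kappa z}\big)\,\chi\,\big(B_-e^{-i\kappa z}+B_+Re^{i\kappa z}\big)\,dz .
$$

Averaging over $z_0\in[0,\infty)$ removes the oscillating terms for all geometries at once. What remains is $gD_\chi R$, where $g=ik_0d/(2\cos\theta)$ and

$$
D_\chi R=X_+R+RX_-,\qquad X_\pm=B_\pm^T\chi B_\pm . \tag{3.10}
$$

Derivatives and averages of tuples lie in $\mathcal V$. Hence $\mathcal V$ is invariant under $gD_\chi\otimes1+1\otimes\overline{gD_\chi}$, acting on all geometries simultaneously.

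The absorbing tensors form an open subset of the allowed ones, so by real linearity this invariance holds for every allowed $\chi$. Combining $\chi$ and $i\chi$ shows that $\mathcal V$ is invariant under each of the two terms separately.

We show below that the operators $gD_\chi$ act irreducibly on $\mathcal M$ for each geometry, and inequivalently for different geometries. The density theorem [16] states that, under these conditions, they generate every block-diagonal operator $A$ on $\bigoplus_\gamma\mathcal M$. Then $\mathcal V$ is invariant under all $A\otimes1$ and $1\otimes\bar A$. For each $\gamma$ some stack has $R_0(\gamma)\neq0$, so $\mathcal V$ contains every block, as claimed.

It remains to check the two conditions. Write $\gamma^*=(\theta,\beta+\pi)$. Passing from $\gamma$ to $\gamma^*$ interchanges $X_+$ and $X_-$ and leaves $g$ unchanged.

*Odd $N$.* Take $\chi=n_+u^T+vn_+^T$ with arbitrary vectors $u,v$. Then $X_+=0$. Because $B_-^Tn_+=(0,\sin2\theta)^T\ne0$, the matrix $X_-$ ranges over all matrices with vanishing $ss$ entry. These generate all right multiplications. Using $n_-$ instead gives all left multiplications, so the action is irreducible.

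The first family acts by right multiplication at $\gamma$ and by left multiplication at $\gamma^*$. Choose two members whose $X_-$ are the matrix units $E_{pp}$ and $E_{sp}$. Since $E_{pp}E_{sp}=0$ but $E_{sp}E_{pp}\ne0$, the product $D_1D_2$ vanishes at $\gamma^*$ and not at $\gamma$. These two actions are therefore inequivalent.

Next take $\chi=n_+n_-^T$, for which $D_\chi=0$ at $\gamma$. At any geometry other than $\gamma$ and $\gamma^*$, the reflected beam is parallel to neither $n_+$ nor $n_-$, so $X_+$ has rank one. Then $D_\chi\ne0$, because $D_\chi=0$ would force $X_+$ to be a multiple of the identity. This proves inequivalence for the remaining pairs.

*Even $N$.* Equation (3.7) and $B_+=-C_\pi B_-$ give $X_+=X_-^T$. Thus $D_\chi R=D_XR:=X^TR+RX$ with $X=X_-$. The entries of $X$ are

$$
X_{ss}=\chi_{ss},\qquad
X_{sp},X_{ps}=\chi_{sq}\cos\theta\pm\chi_{sz}\sin\theta,\qquad
X_{pp}=\chi_{qq}\cos^2\theta+\chi_{zz}\sin^2\theta ,
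$$

so $X$ is arbitrary. The action is the symmetric square of the defining representation of the $2\times2$ matrices, which is irreducible.

At $\gamma$ we have $[D_X,D_Y]=-D_{[X,Y]}$. At $\gamma^*$ the same tensors act by $D^*_X=D_{X^T}$, and $[D^*_X,D^*_Y]=+D^*_{[X,Y]}$. Equivalence would require $D_{[X,Y]}=0$ for all $X,Y$, which is false.

Finally, the allowed tensor $\chi=\hat q\hat q^T\sin^2\theta-\hat z\hat z^T\cos^2\theta$ gives $X=0$ at $\gamma$. At any geometry other than $\gamma$ and $\gamma^*$ it gives a symmetric $X\neq0$. Indeed, $X_{ss}\ne0$ if the plane of incidence differs, and otherwise $X_{pp}\ne0$ because the angle of incidence differs. There $D_X$ maps the identity to $2X\neq0$, which proves inequivalence. ∎

Theorem 2 does not depend on the strong magneto-optic coupling of the samples used in its proof. Replace $\varepsilon$ by $\varepsilon_{\rm av}+t(\varepsilon-\varepsilon_{\rm av})$, where $\varepsilon_{\rm av}$ is the average over $\psi$. Then $U_l$ is analytic for $0\le t\le1$. A procedure that works for all weakly coupled samples therefore works for these samples too.

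For $l\ne0$ the theorem also survives if vertical mirror planes are imposed. One chooses $\psi_0$ away from the mirror directions and fills the mirror-image windows as well. This adds a term proportional to $e^{+il\psi_0}$ to Eq. (3.9), and the two terms must vanish separately as $\psi_0$ varies. In particular, the bound in (b) is unchanged.

### Calibrated separation for (001) films

Nonlinear evaluation or additional wavelengths do not by themselves remove the obstruction (a). If $\varepsilon(z,\psi)$ is admissible with $N=4$, so is $\varepsilon(z,-3\psi)$. The second sample magnetized along $\psi$ is optically identical to the first magnetized along $-3\psi$. Any evaluation of the optical data of a single state that returns $c_1$ for the first sample therefore returns $c_{-3}$ for the second. Information about the material is indispensable, and it can be obtained in saturation.

Choose the plane of incidence along [100], which is a mirror plane, and measure $Z=r_{ps}\bar r_{ss}$. The mirror maps $\psi$ to $\pi-\psi$ and reverses $Z$. Among the odd harmonics it therefore permits only the cosines. The two curves of Ref. [8] give

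$$
Z_{\rm odd}=\tfrac12\big[\langle Z\rangle_{\beta=0}-\langle Z\rangle_{\beta=\pi}\big]
=z_1\langle\cos\psi\rangle+z_3\langle\cos3\psi\rangle+\langle\rho\rangle ,
$$

where $\rho(\psi)$ contains the fifth and higher orders. The complex numbers $z_1,z_3$ and the function $\rho$ follow from a rotation of the saturating field.

Let $\delta=\arg(z_3/z_1)$. If $\sin\delta\neq0$, multiplying by $\bar z_3$ and taking the imaginary part eliminates the third order:

$$
\left|\frac{\mathrm{Im}(\bar z_3Z_{\rm odd})}{\mathrm{Im}(\bar z_3z_1)}-\langle\cos\psi\rangle\right|
\le\frac{\max|\rho|}{|z_1|\,|\sin\delta|}. \tag{3.11}
$$

This holds for every domain distribution. The same use of the complex Kerr phase is known from depth-selective magnetometry [17].

In the thin-film approximation $z_3/z_1\approx\Delta H/4K$, where $K$ and $\Delta H$ are the linear and the anisotropic cubic magneto-optic constants of Ref. [11]. For fcc Co at 635 nm, Ref. [12] reports $K=-0.562-0.186i$ and $\Delta H=0.016+0.0002i$. These values give $|\sin\delta|\approx0.3$, so the condition is satisfied.

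The results have three limitations. First, Eqs. (3.5) and (3.6) need a field that can be turned with the sample and a reproducible reversal. Second, domains comparable in size to the wavelength are outside the model. Third, Theorem 2 concerns exact cancellation for a whole symmetry class, so fewer geometries may suffice for a particular material or within an approximation such as Eq. (3.2).

## IV. Summary

Sample rotation combined with an exchange of polarizer and analyzer separates the orders of the Kerr signal exactly modulo $\mathrm{lcm}(2,N)$, at every point of a reversal curve. For (111) films six curves separate the first three orders, and four curves give a magnetization component with a residual of fifth order. The classification of all material-independent linear procedures shows that neither this residual order nor the number four can be improved. For (001) films the first and third orders cannot be separated without information on the material. They can be separated after calibration in saturation whenever the ratio of their complex coefficients is not real.
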